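\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}
\allowdisplaybreaks

\title{The Approximation Ratio of Complete Linkage\\ Is Doubly Exponential in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complete linkage is a classical form of hierarchical agglomerative clustering that repeatedly merges the two clusters whose union has the smallest diameter. In $\R^d$, each of its $k$-clusterings approximates the best possible maximum diameter within a factor that depends only on $d$. However, the known factor is doubly exponential in $d$, and it has been open since the work of Ackermann, Bl\"omer, Kuntze and Sohler (STACS 2011) whether this is necessary.

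We show that it is, and we find the leading term of the top exponent: the worst-case ratio of complete linkage in Euclidean $\R^d$ is
\[
2^{\,d^{(1/2+o(1))d}}.
\]
The upper bound improves on the previous $2^{d^{(1+o(1))d}}$. It adapts the exponentially discounted potential with which Bateni et al.\ bounded the height of centroid and Ward's dendrograms, and it also gives a doubly exponential bound in all doubling metrics. The lower bound runs the same competition between merging and volume backwards in time. It holds for every way of breaking ties, and it implies a ratio of $2^{d^{\Omega(1)}}$ in every $d$-dimensional normed space.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Hierarchical Agglomerative Clustering (HAC) builds a hierarchy on a finite point set $P$ from the bottom up. Each point starts in its own cluster, and the two clusters that are closest according to a linkage function are merged until one cluster is left. \emph{Complete linkage} is HAC with the linkage function $\diam(A\cup A')$.\footnote{The textbook rule minimizes the largest distance between a point of $A$ and a point of $A'$. The two rules make the same merges; see, e.g., \cite{DL24}.} It has been in use for decades and is offered by the standard clustering libraries.

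Complete linkage is the greedy algorithm for \emph{diameter $k$-clustering}, which asks for a partition of $P$ into $k$ parts whose largest diameter is as small as possible. Let $\OPT_k(P)$ be this optimum, and let $\CL_k(P)$ be the largest diameter when complete linkage has $k$ clusters left. The \emph{ratio} of complete linkage in a metric space is the supremum of $\CL_k(P)/\OPT_k(P)$ over all finite subsets $P$, all $k<|P|$ and all ways of breaking ties. We write $\rho(d)$ for the ratio in Euclidean $\R^d$.

In general metrics the ratio is unbounded. Dasgupta and Long \cite{DL05} gave a lower bound of $\Omega(\log k)$, which Arutyunova et al.\ \cite{AGRSW24} raised to $\Omega(k)$. Dasgupta and Laber \cite{DL24} proved an upper bound of $O(k^{1.30})$.

Bounded dimension helps. Ackermann, Bl\"omer, Kuntze and Sohler \cite{ABKS14} proved an $O(\log k)$ guarantee for any norm on $\R^d$ with $d$ fixed, and Gro\ss wendt and R\"oglin \cite{GR17} removed the dependence on $k$. These works cover three objectives, each with its own greedy algorithm, and their dependence on $d$ varies greatly:
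\begin{itemize}
\item \textbf{Discrete radius} (centers must be input points): $O(d)$.
\item \textbf{Radius} (centers are arbitrary): $2^{O(d)}$.
\item \textbf{Diameter} (complete linkage itself): $2^{(O(d))^{d}}$.
\end{itemize}
The three objectives agree up to a factor of $2$, so one might suspect that the last bound is an artifact of its proof. Ackermann et al.\ left open whether the doubly exponential dependence can be improved, and whether the differences between the three bounds are inherent. Their lower bounds in normed spaces grow at most logarithmically in $k$ and need a dimension that grows with $k$. We know of no earlier lower bound, in any norm, that is even superpolynomial in $d$. The question we study is therefore:

\begin{quote}\centering\itshape
Is the ratio of complete linkage really doubly exponential in the dimension?
\end{quote}

\section{Our Contributions}

We answer this question affirmatively, with upper and lower bounds that agree in the leading term. All logarithms are to base $2$.

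\begin{theorem}\label{thm:main}
As $d\to\infty$,
\[
\tfrac12\, d\log d-O\bigl(d\sqrt{\log d}\,\bigr)\;\le\;\log\log\rho(d)\;\le\;\tfrac12\, d\log d+O(d).
\]
\end{theorem}

Our starting point is the work of Bateni, Dhulipala, Fletcher, Gowda, Hershkowitz, Jayaram and \L\k{a}cki \cite{BDF25} on parallel algorithms for centroid and Ward's HAC. They count the clusters near a point, discounting each one exponentially in its distance. Merges decrease this count because they turn two clusters into one, and a packing property of the linkage function bounds it. They use the count to bound dendrogram height, and they do not consider complete linkage or the diameter objective.

We show that the number of clusters crowded around a point also determines the ratio of complete linkage. If at most $\Lambda$ clusters ever crowd together, the ratio is $O(\Lambda)$. If $M$ clusters can be made to crowd together, it is $\Omega(M^{1/d})$. The potential of \cite{BDF25} bounds $\Lambda$ by a packing number, and our construction shows that actual runs come close to this packing number. We now state these results formally.

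\subsection{Packability of Complete Linkage}

Write $B(x,R)$ for a closed ball, and call a set \emph{$r$-separated} if its pairwise distances exceed $r$. For an integer $d\ge1$, we say that a metric space has \emph{dimension at most $d$} if
\begin{equation}\label{eq:pack}
\text{every $r$-separated subset of a ball of radius $R\ge r$ has at most $(4R/r)^d$ points.}
\end{equation}
This holds for any norm on $\R^d$ and for any metric of doubling dimension at most $d$ (Appendix~\ref{sec:app}). An \emph{$r$-net} of a set is a maximal $r$-separated subset. Every point of the set is within $r$ of the net.

The next definition is modeled on the packability of \cite{BDF25}. Throughout, $\eta:=1/(4d)$.

\begin{definition}[$\alpha$-Packability]\label{dfn:pack}
Complete linkage is $\alpha$-packable in a space of dimension at most $d$ if the following holds for every point $x$ and every $t>0$. Any family of finite sets that have diameter at most $t$, meet $B(x,t)$, and pairwise satisfy $\diam(A\cup A')>(1+\eta)t$ has at most $\alpha$ members.
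\end{definition}

\begin{restatable}{theorem}{packThm}\label{thm:pack}
Complete linkage is $\alpha$-packable with $\log\alpha=(64d)^d$ in every metric space of dimension at most $d$, and with $\log\alpha=(256d)^{d/2}\cdot d\log(128d)$ in Euclidean $\R^d$.
\end{restatable}

\noindent The proof is in Section~\ref{sec:pack}.

\subsection{Upper Bounds on the Ratio}

Up to a singly exponential factor, packability bounds the ratio.

\begin{restatable}{theorem}{upperThm}\label{thm:upper}
If complete linkage is $\alpha$-packable in a metric space of dimension at most $d$, then its ratio there is $O(\alpha\cdot(16d)^d)$.
\end{restatable}

\noindent Together with Theorem~\ref{thm:pack}, this gives the upper bound of Theorem~\ref{thm:main}. It also extends the $2^{(O(d))^d}$ bound of \cite{ABKS14,GR17} from norms to doubling metrics.

\subsubsection{Intuition for the Upper Bounds}

As in \cite{ABKS14}, we cut the run into steps in which the merge value grows by a factor of $1+\Theta(1/d)$. In one step, the clusters that merge lose a factor of $\sqrt2$ in potential. The clusters that do not merge form a packing. A packing from $i$ steps ago lives at a smaller scale and so may have more members, but only by a factor of $(1+\eta)^{di}\le e^{i/4}$. Since $e^{1/4}<\sqrt2$, merging beats volume, and the whole history sums to a geometric series. The details are in Section~\ref{sec:upper}.

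\subsection{Lower Bounds on the Ratio}

Our main result is the matching lower bound. Its instances are bad for every way of breaking ties.

\begin{restatable}{theorem}{lowerThm}\label{thm:lower}
For large $d$, we have $\log\log\rho(d)\ge\frac12 d\log d-O(d\sqrt{\log d})$.
\end{restatable}

A version of the construction tolerates a small constant distortion, so it carries over to other norms.

\begin{restatable}{theorem}{normThm}\label{thm:norms}
For large $d$, the ratio of complete linkage is at least $2^{d^{\Omega(1)}}$ in every $d$-dimensional normed space. In $\ell_p^d$ it is at least $2^{2^{\Omega(d)}}$ for $1\le p\le2$, and at least $2^{2^{\Omega(d^{2/p})}}$ for fixed $2<p<\infty$.
\end{restatable}

In $\ell_\infty^d$ the radius of a set is half its diameter, so the greedy algorithm for the radius also has ratio $2^{d^{\Omega(1)}}$ there. This answers the second question of \cite{ABKS14}. In the worst case over norms, the ratio is $O(d)$ for the discrete radius, superpolynomial but at most $2^{O(d)}$ for the radius, and doubly exponential for the diameter. Our constants are not optimized, and the lower bounds say nothing about small $d$.

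\subsubsection{Intuition for the Lower Bounds}

We want a run that reaches $M$ clusters of diameter at least $1$, all inside a ball of radius $3$. For $k=M$, cutting the ball into small pieces is then better by a factor of $\Omega(M^{1/d})$.

Such a final state is not hard to describe. Take about $\eps^{-d/2}$ antipodal pairs on the unit sphere, at angles about $\sqrt\eps$ from one another. Let each cluster hold one point of each pair; we call these points its \emph{witnesses}. Each cluster has diameter $2-\Omega(\eps)$, while two clusters that make different choices have a union of diameter $2$. There are about $2^{\eps^{-d/2}}$ choices.

The difficulty is to give this state a history. We go backwards in time and split each cluster into children that are smaller by a factor of $1-\Theta(\eps)$. Each child gets witnesses of its own, which stop it from merging with anything but its siblings. One such step multiplies the available room by $e^{\Theta(\eps d)}$. If $\eps$ is a little above $1/d$ and clusters have few children, then volume beats splitting and the crowd thins out. This is the same break-even point as in the upper bound, approached from the other side, which is why both bounds involve $d^{d/2}$.

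The children must also cover their parent's witnesses, and there are far too many to give each its own child. We instead pass witnesses down in \emph{bundles}, which split just slowly enough for volume to keep up. Once the crowd is thin, we switch to much smaller witness sets and thin it further. Finally, a few extra coordinates make the bottom clusters form by themselves. The details are in Section~\ref{sec:lower}.

\section{Proving Complete Linkage is Packable}\label{sec:pack}

\packThm*

The sets in Definition~\ref{dfn:pack} all lie in $B(x,2t)$. We give each set a signature such that equal signatures imply $\diam(A\cup A')\le(1+\eta)t$. The number of signatures then bounds $\alpha$.

\subsection{Proof for General Metrics}

Here we use the configurations of \cite{ABKS14}. Round each point to a nearest point of a fixed $(\eta t/2)$-net of $B(x,2t)$, and let the signature of a set be its image. If $A$ and $A'$ have the same signature, then every point of $A$ is within $\eta t$ of some point of $A'$, and hence within $(1+\eta)t$ of all of $A'$. By \eqref{eq:pack} the net has at most $(16/\eta)^d=(64d)^d$ points. \qed

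\subsection{Proof for Euclidean Space}

Here we use the nearest-point method of Dudley \cite{Dud74} and of Bronshtein and Ivanov \cite{BI75} for approximating convex bodies. Normalize so that $x=0$ and $t=1/2$. Let $Y$ be a $\sqrt\eta$-net of the sphere of radius $2$, and let $Y'$ be an $(\eta/8)$-net of the unit ball. By \eqref{eq:pack}, $|Y|\le(256d)^{d/2}$ and $|Y'|\le(128d)^d$. The signature of $A$ records, for each $y\in Y$, the point of $\conv(A)$ nearest to $y$, rounded to $Y'$. There are at most $|Y'|^{|Y|}\le\alpha$ signatures.

Suppose $A$ and $A'$ have the same signature. Take distinct $a\in A$ and $a'\in A'$, and let $u=(a-a')/\|a-a'\|$. The ray from $a$ in direction $u$ meets the sphere at a point $y^*=a+\sigma u$ with $\sigma\ge1$. Choose $y\in Y$ within $\sqrt\eta$ of $y^*$. Let $p$ and $p'$ be the points of $\conv(A)$ and $\conv(A')$ nearest to $y$, so that $\|p-p'\|\le\eta/4$. By convexity, $\langle y-p,a-p\rangle\le0$. Substituting $y-p=(y-y^*)+\sigma u+(a-p)$ gives
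\[
\sigma\langle u,a-p\rangle\le\sqrt\eta\,\|a-p\|-\|a-p\|^2\le\eta/4 .
\]
Therefore
\[
\|a-a'\|=\langle u,a-p\rangle+\langle u,p-p'\rangle+\langle u,p'-a'\rangle\le\frac\eta4+\frac\eta4+\frac12=(1+\eta)t,
\]
as required. \qed

\section{Upper Bounds for Packable Complete Linkage}\label{sec:upper}

Fix a space of dimension at most $d$ in which complete linkage is $\alpha$-packable, and fix a run on a finite set $P$. Merge values never decrease, since merging only enlarges unions. Let $\cC(t)$ be the clustering after all merges of value at most $t$. Its clusters have diameter at most $t$, and the union of any two of them has diameter more than $t$.

\subsection{Bounding Crowding with a Potential Function}

Fix a point $x$ and $t>0$, and let $t_i:=t(1+\eta)^{-i}$ for $i\ge0$. The following definition, and the inequality for merges in the next proof, are adapted from \cite{BDF25}.

\begin{definition}[Value and Potential]
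Let $\val(A):=2^{-\dist(x,A)/(2t)}$, where $\dist(x,A)$ is the distance from $x$ to the nearest point of $A$. Let $\phi_i:=\sum_{A\in\cC(t_i)}\val(A)$.
\end{definition}

We will twice use the estimate $\sum_{l\ge1}e^{l/4}\,2^{-(l-1)/2}<14$.

\begin{lemma}\label{lem:rec}
For all $i\ge0$, we have $\phi_i\le\phi_{i+1}/\sqrt2+14\alpha(16d)^d\,e^{(i+1)/4}$.
\end{lemma}
\begin{proof}
Call $A\in\cC(t_i)$ a \emph{survivor} if it also belongs to $\cC(t_{i+1})$. Any other $A\in\cC(t_i)$ contains two clusters $A',A''\in\cC(t_{i+1})$. Both are within $\dist(x,A)+t$ of $x$, so
\[
\val(A)\le\tfrac1{\sqrt2}\bigl(\val(A')+\val(A'')\bigr).
\]
Thus the non-survivors contribute at most $\phi_{i+1}/\sqrt2$.

Survivors have diameter at most $t_{i+1}$, and their pairwise unions have diameter more than $(1+\eta)t_{i+1}$. For an integer $l\ge1$, the ball $B(x,lt)$ is covered by at most $(4lt/t_{i+1})^d\le(4l)^de^{(i+1)/4}$ balls of radius $t_{i+1}$. Each of these meets at most $\alpha$ survivors. Grouping the survivors by distance from $x$, their total value is at most
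\[
\alpha\, e^{(i+1)/4}\sum_{l\ge1}(4l)^d\,2^{-(l-1)/2}.
\]
The lemma follows because $(4l)^d\le16^d\,d!\,e^{l/4}\le(16d)^de^{l/4}$.
\end{proof}

\begin{lemma}\label{lem:crowd}
At most $\Lambda:=280\alpha(16d)^d$ clusters of $\cC(t)$ meet $B(x,t)$.
\end{lemma}
\begin{proof}
We have $\phi_i\le|P|$ for all $i$, so iterating Lemma~\ref{lem:rec} gives $\phi_0\le14^2\alpha(16d)^d$. Each cluster that meets $B(x,t)$ has value at least $1/\sqrt2$.
\end{proof}

\subsection{Concluding the Upper Bound}

To get down to exactly $k$ clusters, we use the cluster intersection graph of \cite{GR17}.

\upperThm*
\begin{proof}
Scale so that $\OPT_k(P)=1$, and fix an optimal partition. Join two optimal parts by an edge if some cluster of $\cC(1)$ meets both. Suppose $k_1$ parts are isolated, and let $k_2=k-k_1$. An isolated part is a union of clusters of $\cC(1)$ and has diameter at most $1$, so it is a single cluster. By Lemma~\ref{lem:crowd}, $|\cC(1)|\le k_1+\Lambda k_2$.

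The non-isolated parts have a dominating set of size at most $k_2/2$: take the smaller side of a $2$-coloring of a spanning forest. The union of a part and its neighbors has diameter at most $5$. Hence $P$ is covered by at most $g:=k_1+k_2/2$ sets of diameter at most $5$.

Let $T_0=1$ and $T_{i+1}=2T_i+5$, so that $T_i<6\cdot2^i$. Two clusters of $\cC(T_i)$ that meet the same covering set cannot both belong to $\cC(T_{i+1})$. So at most $g$ clusters stay unmerged, and $|\cC(T_{i+1})|\le(|\cC(T_i)|+g)/2$. It follows that $|\cC(T_i)|\le g+2^{-i}\Lambda k_2$. This is at most $k$ for $i=\lceil\log(2\Lambda)\rceil$, and so $\CL_k(P)\le T_i\le24\Lambda$.
\end{proof}

\section{Lower Bounds for Complete Linkage}\label{sec:lower}

We control the run through the following condition.

\begin{definition}[Forced Hierarchy]
Let $\cH_0,\dots,\cH_{L+1}$ be partitions of $P$, each refining the one before, where $\cH_{L+1}$ consists of singletons. For $\lambda\ge0$, they are \emph{$\lambda$-forced} if for every $j\le L$ and all $A,A'\in\cH_{j+1}$ that lie in different parts of $\cH_j$,
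\[
\diam(A\cup A')>(1+\lambda)\max_{C\in\cH_j}\diam(C).
\]
\end{definition}

\begin{lemma}\label{lem:forced}
Every run of complete linkage passes through every partition of a $0$-forced hierarchy.
\end{lemma}
\begin{proof}
Suppose the current clustering coarsens $\cH_{j+1}$ and strictly refines $\cH_j$. Some merge inside a part of $\cH_j$ is available, and it is strictly cheaper than every merge across two parts. So the next clustering still refines $\cH_j$. Hence a run that reaches $\cH_{j+1}$ also reaches $\cH_j$.
\end{proof}

Sections~\ref{sec:wit}--\ref{sec:cut} prove the following theorem.

\begin{theorem}\label{thm:construct}
Let $q\ge2^{12}$ be a power of two, and let $n,m$ be integers with $1\le n\le q/4$ and $m\ge q^{2n+6}$. Put
\[
\lambda:=q^{-(2n+6)},\qquad Q:=(q/16)^{m-1},\qquad M:=2^{Q^n/4}.
\]
In Euclidean space of dimension $m+O(q^{2n+6}+q^{25}\log m)$, there is a finite set $P\subseteq B(0,3)$ with a $\lambda$-forced hierarchy in which $\cH_0$ has $M$ parts, each of diameter at least $1$.
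\end{theorem}

\subsection{Scales, Tags and Witnesses}\label{sec:wit}

Put $\gamma:=1/q$, $h:=\gamma^2$, $\beta:=\sqrt{1-h^2}$ and $\Gamma:=\gamma^{q^2}$. Note that $\Gamma\le\lambda$.

\paragraph{Scales.}
Levels are numbered $j=0,1,2,\dots$ from the top, and level $j$ has a scale $r_j$, with $r_0=1$. \emph{Epoch} $E\ge0$ consists of the levels with $\gamma^{E+1}<r_j\le\gamma^E$. \emph{Phase} $i\ge0$ consists of the $q^2$ epochs with $\Gamma^{i+1}<r_j\le\Gamma^i$. Let $I:=\log M$. Levels in phases $0,\dots,I$ are \emph{fine}, and all later levels are \emph{coarse}. We set $r_{j+1}:=\gamma^{1/s_j}r_j$, using the parameters below. The alphabet $Z$ is defined in the next paragraph.
\begin{center}
\begin{tabular}{lccc}
\toprule
Level $j$ & Levels per epoch $s_j$ & Word set $W_j$ & Separation $\theta_j$\\
\midrule
fine & $s:=q^{2n+5}$ & $Z^n$ & $\gamma^n$\\
coarse & $s':=q^7$ & $6m^2$ fixed one-letter words & $\gamma$\\
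\bottomrule
\end{tabular}
\end{center}
The first level of phase $i$, denoted $j_i$, has scale exactly $\Gamma^i$. Let $\eps_j:=1-(r_{j+1}/r_j)^2$. Both $\eps_j$ and $\theta_j$ are nondecreasing in $j$. Since $1/s_j=\gamma h^2\theta_j^2$ and $q\ge2^{12}$,
\begin{equation}\label{eq:eps}
q\lambda\;\le\;\frac1{s_j}\;\le\;\eps_j\;\le\;\frac{2\ln q}{s_j}\;\le\;\frac{h^2\theta_j^2}{200}.
\end{equation}
Let $\ell:=(2n+6)s\le q^{2n+6}$, so that $r_{j+\ell}\le\lambda r_j$ for all $j$. Until Section~\ref{sec:cut} we work in $\R^{2\ell}\oplus\R^m$. We call the two summands the \emph{skeleton} block and the \emph{tag} block. Let $e_j$ be the skeleton basis vector with index $j\bmod2\ell$.

\paragraph{Tags.}
By comparing volumes, a $2\gamma$-net of the ball $B(0,1/4)\subseteq\R^{m-1}$ has at least $(q/8)^{m-1}$ points. Let $Z$ consist of $Q$ of them. For a nonempty word $w=w_1w_2\cdots$ over $Z$, define
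\[
z(w):=\sum_i\gamma^{i-1}w_i,\qquad \tau(w):=\Bigl(z(w),\sqrt{1-\|z(w)\|^2}\Bigr)\in\R^m .
\]
Here $\|z(w)\|\le1/3$. The \emph{tags} of $w$ are the two unit vectors $\pm\tau(w)$.

If $w,w'\in W_j$ first differ in position $i$, then $\|z(w)-z(w')\|\ge\gamma^{i-1}\bigl(2\gamma-\frac{\gamma}{2(1-\gamma)}\bigr)\ge\gamma^i$. Also, the last coordinate of $\tau(w)+\tau(w')$ exceeds $1$. Hence
\begin{equation}\label{eq:tagsep}
\|\tau(w)\pm\tau(w')\|\ge\theta_j\qquad\text{for distinct }w,w'\in W_j.
\end{equation}
A tag $\tau=\pm\tau(w)$ has \emph{approximations} $\tau_0:=0$ and $\tau_i:=\pm\tau(w_{\le i})$ for $1\le i\le n$, with the same sign as $\tau$. Here $w_{\le i}$ is the prefix of length $i$, or all of $w$ if $w$ is shorter. The map $z\mapsto(z,\sqrt{1-\|z\|^2})$ is $2$-Lipschitz on $B(0,1/3)$, so
\begin{equation}\label{eq:approx}
\tau_n=\tau,\qquad\|\tau_i\|\le1,\qquad\|\tau_i-\tau_{i-1}\|\le\gamma^{i-1}.
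\end{equation}

\begin{definition}[Labels and Witnesses]
A \emph{label} of level $j$ is a set $S\subseteq W_j$ with $|S|=|W_j|/2$. Its \emph{witnesses} are the unit vectors
\[
\Omega_j(S):=\{\beta e_j\pm h\tau(w):w\in S\}\;\cup\;\{-\beta e_j\pm h\tau(w):w\in W_j\setminus S\}.
\]
We write a witness as $\omega=\chi\beta e_j+h\tau$ and call $\chi\in\{\pm1\}$ its \emph{side}.
\end{definition}

There are at least $2^{|W_j|/2}$ labels. This is $M^2$ on fine levels and $2^{3m^2}$ on coarse levels. The next lemma says that one label has no nearly antipodal witnesses, while two different labels have antipodal witnesses that no translation can bring closer.

\begin{lemma}\label{lem:wit}
Let $S\ne S'$ be labels of level $j$.
\begin{enumerate}
\item[(a)] All $\omega,\omega'\in\Omega_j(S)$ satisfy $\|\omega-\omega'\|\le2-h^2\theta_j^2/4$.
\item[(b)] For every vector $c$, there is $\omega\in\Omega_j(S)$ with $-\omega\in\Omega_j(S')$ and $\langle\omega,c\rangle\ge0$.
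\end{enumerate}
\end{lemma}
\begin{proof}
(a) Witnesses on the same side are within $2h$ of each other. Witnesses on opposite sides have different words, so \eqref{eq:tagsep} gives $\|\omega-\omega'\|^2=4-\|\omega+\omega'\|^2\le4-h^2\theta_j^2$.

(b) Choose $w\in S\setminus S'$ and $w'\in S'\setminus S$. The four vectors $\beta e_j\pm h\tau(w)$ and $-\beta e_j\pm h\tau(w')$ lie in $\Omega_j(S)$, and their negatives lie in $\Omega_j(S')$. They sum to zero, so one of them has a nonnegative inner product with $c$.
\end{proof}

Next we define how a cluster travels toward a witness as the scale $r$ shrinks. For a witness $\omega=\chi\beta e_b+h\tau$ of level $b$ and $0\le r\le r_b$, let
\[
F_{b,\omega}(r):=\chi\beta(r_b-r)\,e_b+h\sum_{i=1}^n\bigl(r_b-r/\gamma^{i}\bigr)_+\,(\tau_i-\tau_{i-1}),
\]
where $(\cdot)_+$ is the positive part. Then $F_{b,\omega}(r_b)=0$ and $F_{b,\omega}(0)=r_b\omega$. The value $F_{b,\omega}(r)$ depends only on the side of $\omega$ and on those $\tau_i$ with $\gamma^ir_b>r$.

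\begin{lemma}\label{lem:motion}
The tag component of $F_{b,\omega}(r)$ is $\frac14$-Lipschitz in $r$ and has norm at most $h(r_b-r)$. In particular, $F_{b,\omega}$ is $1.1$-Lipschitz.
\end{lemma}
\begin{proof}
By \eqref{eq:approx}, the Lipschitz constant of the tag component is at most $nh/\gamma=n/q\le1/4$. The coefficients $f_i:=(r_b-r/\gamma^i)_+$ are nonincreasing in $i$. Setting $f_{n+1}:=0$, the tag component equals $h\sum_{i=1}^n(f_i-f_{i+1})\tau_i$, whose norm is at most $hf_1\le h(r_b-r)$.
\end{proof}

\subsection{Building the Forest}

We build an infinite forest with $M$ roots at level $0$. A node $v$ at level $j$ has three pieces of data:
\begin{itemize}
\item a \textbf{label} $S_v$ of level $j$, where siblings always share a label; we write $\Omega_v:=\Omega_j(S_v)$;
\item a \textbf{shift} $\xi_v$ in the tag block, with $\|\xi_v\|\le\lambda r_j$, and $\xi_v=0$ unless $j$ is the first level of a phase;
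\item a \textbf{center} $c_v$.
\end{itemize}
Roots have center $0$ and arbitrary labels. The other labels and all shifts are chosen in Section~\ref{sec:thin}. The lemmas of this subsection hold for every such choice.

For $j>b$, call two witnesses of level $b$ \emph{$j$-equivalent} if they have the same side and the same $\tau_i$ for all $1\le i\le n$ with $\gamma^ir_b>r_j$. Each non-root node at level $j$ carries a \emph{bundle}, which is a $j$-equivalence class of $\Omega_u$ for a proper ancestor $u$. We say that the bundle was \emph{born} at $u$.

\begin{definition}[Children]
A node $v$ at level $j$ has one child for each of the following bundles.
\begin{enumerate}
\item \textbf{Fresh bundles:} the $(j+1)$-equivalence classes of $\Omega_v$. There are two, one per side, because $r_{j+1}\ge\gamma r_j$.
\item \textbf{Continued bundles:} if $v$ carries a bundle born at level $b$ and $r_j>\lambda r_b$, the $(j+1)$-equivalence classes contained in that bundle.
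\end{enumerate}
A child whose bundle was born at level $b$ has center
\[
c_v+F_{b,\omega}(r_{j+1})-F_{b,\omega}(r_j)+\xi_v,
\]
where $\omega$ is any member of the child's bundle. The choice of $\omega$ does not matter.
\end{definition}

A \emph{path} is an infinite downward path from a root. An edge from level $j$ to level $j+1$ has \emph{weight} $r_j-r_{j+1}$, and it is born where the bundle of its lower end was born. A \emph{leg} of a path is a maximal run of edges born at the same node. Legs are finite, and the bundles along a leg are nested. So any $\omega$ in the last bundle of a leg describes all of its edges, and the increments of $F_{b,\omega}$ along the leg telescope. The centers along a path converge, and we call their limit the \emph{endpoint} of the path.

\begin{lemma}\label{lem:paths}
Let $v$ be a node at level $j$.
\begin{enumerate}
\item[(a)] All centers of descendants of $v$, and all endpoints of paths through $v$, lie in $B(c_v,2r_j)$.
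\item[(b)] Suppose a path with endpoint $x$ has a leg born at $v$ that ends at level $j'$, and $\omega$ is in the last bundle of this leg. Then $\|x-c_v-r_j\omega\|\le3r_{j'}+2\lambda r_j$.
\item[(c)] For every $\omega\in\Omega_v$, some path through $v$ has its endpoint within $5\lambda r_j$ of $c_v+r_j\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along any path, the norms of the shifts from level $j$ on sum to at most $\lambda r_j/(1-\Gamma)\le2\lambda r_j$. Apart from its shift, an edge moves the center by at most $1.1$ times its weight. This proves convergence and (a).

For (b), ignore the shifts. The leg moves the center by $F_{j,\omega}(r_{j'})$, which is within $1.1r_{j'}$ of $r_j\omega$. The later edges move it by at most $1.1r_{j'}$.

For (c), follow the bundles born at $v$ that contain $\omega$ down to the first level $j'$ with $r_{j'}\le\lambda r_j$. Continue arbitrarily and apply (b).
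\end{proof}

Although a node has very many witnesses, the forest branches slowly. Put
\[
H:=(q/8)^{q^2m},\qquad H':=\bigl(6m^2\cdot3^{s'}\bigr)^{q^2},\qquad
H_i:=\begin{cases}H&\text{if }i\le I+1,\\ H'&\text{if }i\ge I+2.\end{cases}
\]

\begin{lemma}\label{lem:growth}
A node at level $j_i$ has at most $H_i\le H$ descendants at each level in $[j_i,j_{i+1}]$.
\end{lemma}
\begin{proof}
A bundle born at level $b$ can split between levels $j$ and $j+1$ only if $(r_{j+1},r_j]$ contains one of its \emph{splitting scales} $\gamma r_b,\dots,\gamma^nr_b$. It then splits into at most $2Q$ classes, since one letter and at most one sign are revealed.

Successive splitting scales met along a path differ by a factor of at least $q$. This is clear within a leg. If a leg meets the splitting scale $r$, then any later leg is born at a scale below $r$, so its splitting scales are below $\gamma r$. Hence a path meets at most one splitting scale in each interval $(\gamma^{E+1},\gamma^E]$.

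A way of descending through one epoch is therefore specified by one of three options per edge (either fresh bundle, or continuing) and a single choice among at most $2Q$ classes. Since $m\ge qs$, there are at most $2Q\cdot3^s\le(q/8)^m$ ways. A phase has $q^2$ epochs, which gives the bound $H$.

Since $\Gamma\le\lambda$, no bundle born at a fine level is continued in phase $I+2$ or later. A bundle born at a coarse level has at most $6m^2\le 2Q$ members. This gives the bound $H'\le H$.
\end{proof}

\subsection{Thinning the Crowd in Each Phase}\label{sec:thin}

Let $\pi$ be the projection onto the tag block. We track the same kind of quantity as in Lemma~\ref{lem:crowd}, but now from the top down.

\begin{definition}[Crowding $N_i$]
$N_i$ is the maximum, over $y\in\R^m$, of the number of nodes $v$ at level $j_i$ with $\|\pi c_v-y\|\le10\,\Gamma^i$.
\end{definition}

Thus $N_0=M$. Suppose the forest, with its labels and centers, has been built down to level $j_i$. We extend it down to level $j_{i+1}$ in three steps.
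\begin{enumerate}
\item \textbf{Color.} Greedily color the nodes at level $j_i$ with $N_i$ colors, so that nodes whose projected centers are within $10\,\Gamma^i$ get different colors.
\item \textbf{Label.} For $j=j_i,\dots,j_{i+1}-1$ in turn, give each node at level $j$ an \emph{identifier}. It consists of the color of the node's ancestor at level $j_i$ and the node's rank among that ancestor's level-$j$ descendants. Fix an injection from these at most $N_iH_i$ identifiers to the labels of level $j+1$. Give each node at level $j+1$ the label assigned to its parent's identifier.
\item \textbf{Shift.} Choose the shifts at level $j_i$ by Lemma~\ref{lem:thin} below.
\end{enumerate}
Steps 1 and 2 do not depend on the shifts chosen in Step 3. Lemma~\ref{lem:labels} shows that the injections exist.

We use the symmetric Lov\'asz Local Lemma \cite{AS16}. Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $\Delta$ others. If $ep(\Delta+1)\le1$, then with positive probability none of them occurs.

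\begin{lemma}\label{lem:thin}
The shifts at level $j_i$ can be chosen so that $N_{i+1}\le N_i/2+m^2H_i$.
\end{lemma}
\begin{proof}
Let $r=\Gamma^i$. Draw the shifts independently and uniformly from $B(0,\lambda r)\subseteq\R^m$. Let $Y$ be a $\Gamma r$-net of $\R^m$. For $y\in Y$, let $X_y$ count the nodes at level $j_{i+1}$ whose projected center is in $B(y,11\Gamma r)$. Then $N_{i+1}\le\max_yX_y$.

By Lemma~\ref{lem:paths}(a), a node $v$ at level $j_i$ can have a descendant counted by $X_y$ only if $\|\pi c_v-y\|\le3r$. So $X_y$ is a sum of at most $N_i$ independent variables with values in $[0,H_i]$, one for each such $v$. The center of a descendant of $v$ is a fixed vector plus $\xi_v$, so it is counted with probability at most $(11\Gamma/\lambda)^m$. Using $1/\lambda\le q^q\le2^{q^2}$, we get
\[
\mathbb{E}X_y\le N_iH\Bigl(\frac{11\Gamma}{\lambda}\Bigr)^m=N_i\Bigl(\frac{11\cdot8^{-q^2}}{\lambda}\Bigr)^m\le\frac{N_i}4 .
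\]
Since $2^z\le1+z$ on $[0,1]$, we have $\mathbb{E}\,2^{X_y/H_i}\le e^{N_i/(4H_i)}\le2^{N_i/(2H_i)}$. By Markov's inequality, the bad event $X_y>N_i/2+m^2H_i$ has probability at most $2^{-m^2}$.

Only finitely many $X_y$ can be nonzero. The variables $X_y$ and $X_{y'}$ depend on a common shift only if $\|y-y'\|\le6r$. By \eqref{eq:pack}, this holds for at most $(24/\Gamma)^m\le2^{q^3m}$ points $y'$, including $y$ itself. As $m\ge q^8$, we have $e\cdot2^{q^3m-m^2}\le1$, and the Local Lemma applies.
\end{proof}

\begin{lemma}\label{lem:labels}
There are enough labels in every phase. Moreover, $N_J\le3m^2H'$ for $J:=I+2+3m^2$.
\end{lemma}
\begin{proof}
Suppose phases $0,\dots,i-1$ have been built. Lemma~\ref{lem:thin} gives $N_i\le2^{-i}M+2m^2H$. Since $H\le2^{q^3m}\le2^{m^2}$,
\[
N_iH_i\le\max(1,2^{-i}M)\cdot3m^2H^2\le\max(1,2^{-i}M)\cdot2^{3m^2}.
\]
This is always at most $M^2$, because $\log M\ge2^{8(m-1)}/4\ge3m^2$. So there are enough fine labels. Coarse labels are assigned only in phases $i\ge I$, where the bound is $2^{3m^2}$, so there are enough of these too.

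Finally, $N_{I+2}\le2^{3m^2}$, and $3m^2$ further applications of Lemma~\ref{lem:thin} give $N_J\le1+2m^2H'$.
\end{proof}

The forest is now fixed. For each node $v$ and each $\omega\in\Omega_v$, fix one path as in Lemma~\ref{lem:paths}(c), and call it a \emph{witness path} of $v$.

\subsection{Comparing Merges Within and Across Parents}

We first show that nodes with different parents are expensive to merge.

\begin{lemma}\label{lem:far}
Let $u,u'$ be nodes at level $j+1$ with different parents. Then $u$ and $u'$ have witness paths whose endpoints $x,x'$ satisfy $\|x-x'\|^2\ge4r_j^2(1-1.1\eps_j)$.
\end{lemma}
\begin{proof}
Let $j$ lie in phase $i$. If $S_u=S_{u'}$, then the two parents have the same identifier. Their ancestors at level $j_i$ are therefore distinct and have the same color. By Lemma~\ref{lem:paths}(a), any two endpoints below $u$ and $u'$ are at least $6\,\Gamma^i\ge6r_j$ apart.

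Otherwise, Lemma~\ref{lem:wit}(b) gives $\omega\in\Omega_u$ with $-\omega\in\Omega_{u'}$ and $\langle\omega,c_u-c_{u'}\rangle\ge0$. The corresponding witness paths satisfy
\[
\|x-x'\|\ge\|c_u-c_{u'}+2r_{j+1}\omega\|-10\lambda r_{j+1}\ge2r_{j+1}(1-5\lambda).
\]
Thus $\|x-x'\|^2\ge4r_j^2(1-\eps_j-10\lambda)$, and $10\lambda\le0.1\eps_j$ by \eqref{eq:eps}.
\end{proof}

The next lemma is the geometric core of the construction. It shows that everything below one parent has a slightly smaller diameter. Two paths lose distance by turning into orthogonal directions, unless both run almost straight to witnesses. In that case Lemma~\ref{lem:wit}(a) applies.

\begin{lemma}\label{lem:diam}
The endpoints $x,y$ of any two paths through a node $v$ at level $j$ satisfy $\|x-y\|^2\le4r_j^2(1-1.3\eps_j)$.
\end{lemma}
\begin{proof}
Translate and rescale so that $c_v=0$ and $r_j=1$, and write $\eps=\eps_j$. Call an edge below $v$ that was born at level $b$ \emph{old} if $b<j$, \emph{middle} if $b\in\{j,j+1\}$, and \emph{new} if $b\ge j+2$. Along a path these types occur in this order. Let $a_x,\mu_x,\sigma_x$ be their total weights on the path to $x$, and define $a_y,\mu_y,\sigma_y$ likewise. Let $a,\mu,\sigma$ be the averages over the two paths. Then
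\[
a+\mu+\sigma=1\qquad\text{and}\qquad\sigma\le r_{j+2}\le r_{j+1}^2=1-\eps,
\]
where we used $\eps_{j+1}\ge\eps_j$.

Write $x-y$ as a sum over edges. Discard the shifts, and discard the skeleton components of edges born at level $j+\ell$ or later. The remaining vector $D$ satisfies $\|x-y\|\le\|D\|+6\lambda$. We bound its two components.

All old edges continue the bundle of $v$. They therefore share one side and one birth level, which is greater than $j-\ell$. The vectors $e_b$ with $j-\ell<b<j+\ell$ are orthonormal, and $(a_x-a_y)^2\le a_x+a_y=2a$. So the skeleton component of $D$ has squared norm at most
\[
\beta^2\bigl((a_x-a_y)^2+(2\mu)^2+(2\sigma)^2\bigr)\le2a+4\beta^2(\mu^2+\sigma^2).
\]
By Lemma~\ref{lem:motion}, the old edges of a path move the tag component by at most a quarter of their weight, and each later leg moves it by at most $h$ times its weight. By convexity, the tag component of $D$ has squared norm at most
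\[
4\bigl(a/4+h(1-a)\bigr)^2\le a/4+4h^2(\mu+\sigma).
\]
Adding the two bounds and using $\beta^2+h^2=1$ gives
\[
\|D\|^2\le4(1-G),\qquad\text{where}\quad G:=\tfrac7{16}a+\beta^2\mu(1-\mu)+\beta^2\sigma(1-\sigma).
\]
If $G\ge1.4\eps$ we are done, because $6\lambda\le0.1\eps$ implies $2\sqrt{1-1.4\eps}+6\lambda\le2\sqrt{1-1.3\eps}$. We distinguish three cases, using $h^2,\eps\le10^{-3}$.

\begin{description}
\item[Case 1: $\mu\le1/2$.] Here $\beta^2\mu(1-\mu)\ge\frac7{16}\mu$, so $G\ge(1-\sigma)(\frac7{16}+\beta^2\sigma)$. This expression is concave in $\sigma$, and it is at least $1.4\eps$ at both $\sigma=0$ and $\sigma=1-\eps$. Hence $G\ge1.4\eps$.

\item[Case 2: $1/2<\mu\le1-2\eps$.] Here $G\ge\beta^2\cdot2\eps(1-2\eps)\ge1.4\eps$.

\item[Case 3: $\mu>1-2\eps$.] Here $\mu_x,\mu_y>1-4\eps$, and we argue directly. The last middle leg of the path to $x$ is born at a node $u$, which is $v$ or a child of $v$, and it ends at scale $\sigma_x<4\eps$. The scale of $u$ is in $[1-\eps,1]$, and $\|c_u\|\le1.1\eps+\lambda$. By Lemma~\ref{lem:paths}(b), some $\omega\in\Omega_u$ satisfies
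\[
\|x-\omega\|\le(12\eps+2\lambda)+(1.1\eps+\lambda)+\eps\le16\eps.
\]
Define $u'$ and $\omega'$ in the same way for $y$. If $u$ and $u'$ are on different levels, then $\|\omega-\omega'\|\le\sqrt2+2h\le2-50\eps$. Otherwise they are equal or siblings, so they have the same label. Then Lemma~\ref{lem:wit}(a), $\theta_{j+1}\ge\theta_j$ and \eqref{eq:eps} again give $\|\omega-\omega'\|\le2-50\eps$. Hence $\|x-y\|\le2-18\eps\le2\sqrt{1-1.3\eps}$. \qedhere
\end{description}
\end{proof}

\subsection{Passing to a Finite Point Set}\label{sec:cut}

It remains to cut off the forest and to make its bottom clusters form. The crowd is now thin enough that a few extra coordinates suffice.

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
Let $L:=j_{J+1}$. Give each node at level $L$ a \emph{name}, consisting of the color of its ancestor at level $j_J$ and its rank among that ancestor's level-$L$ descendants. By Lemmas~\ref{lem:growth} and~\ref{lem:labels}, there are at most $N^*:=3m^2(H')^2$ names, and $\log N^*=O(q^9\log m)$. As in Lemma~\ref{lem:far}, endpoints below distinct nodes with the same name are at least $6r_L/\Gamma$ apart.

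Let $\delta:=q^{-8}$. Assign a unit vector to each name, so that different names have inner product at most $\delta$ in absolute value. By Hoeffding's inequality, two normalized random sign vectors in dimension $d'$ fail this with probability at most $2e^{-\delta^2d'/2}$. So $d'=O(\delta^{-2}\log N^*)=O(q^{25}\log m)$ suffices.

For each witness path of each node at level at most $L$, put the point
\[
(x,\;2r_L\,g)\in\R^{2\ell+m}\oplus\R^{d'}
\]
into $P$. Here $x$ is the endpoint of the path, and $g$ is the vector for the name of its level-$L$ node. The dimension is as claimed, and $P\subseteq B(0,3)$. The new coordinates add between $8r_L^2(1-\delta)$ and $8r_L^2(1+\delta)$ to a squared distance if the names differ, and add nothing otherwise. In particular, points below different level-$L$ nodes are at least $2.5r_L$ apart. So for $j\le L$ we may define $\cH_j$ by grouping the points according to their level-$j$ node. Let $\cH_{L+1}$ be the singletons.

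The partition $\cH_0$ has $M$ parts. Each has diameter at least $2\beta-10\lambda\ge1$, since a root has witnesses on both sides. We now check that the hierarchy is $\lambda$-forced.

For $j=L$, the parts have diameter at most $2r_L$ by Lemma~\ref{lem:diam}, and $2.5r_L>(1+\lambda)2r_L$.

For $j<L$, put
\[
U:=4r_j^2(1-1.3\eps_j)+8r_L^2(1+\delta),\qquad V:=4r_j^2(1-1.1\eps_j)+8r_L^2(1-\delta).
\]
Both are at most $13r_j^2$. By Lemma~\ref{lem:diam}, every part of $\cH_j$ has squared diameter at most $U$. Let $A,A'\in\cH_{j+1}$ have different parents, and take $x,x'$ from Lemma~\ref{lem:far}. If their names differ, then the corresponding points of $P$ have squared distance at least $V$. If their names agree, then $8r_L^2\le\Gamma^2\|x-x'\|^2$, and so $(1+\Gamma^2)\|x-x'\|^2\ge V$. In both cases,
\[
\diam(A\cup A')^2\ge(1-\Gamma^2)V\ge U+0.8\,\eps_jr_j^2-16\,\delta r_L^2-13\,\Gamma^2r_j^2 .
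\]
We have $\delta r_L^2\le\eps_jr_j^2/q$. On coarse levels this follows from $\eps_j\ge q^{-7}$. On fine levels it follows from $r_L\le\Gamma r_j$ and $\eps_j\ge\Gamma$. Also $\Gamma^2\le\eps_j/q$ by \eqref{eq:eps}. Therefore
\[
\diam(A\cup A')^2\ge U+\tfrac12\eps_jr_j^2\ge(1+\eps_j/26)\,U>(1+\lambda)^2\,U,
\]
as required.
\end{proof}

\subsection{Concluding the Lower Bounds}

Suppose the set $P$ of Theorem~\ref{thm:construct} lies in $\R^d$, and take $k=M<|P|$. By Lemma~\ref{lem:forced}, every run has $\CL_k(P)\ge1$. Let $r=12M^{-1/d}$. An $r$-net of $B(0,3)$ has at most $M$ points by \eqref{eq:pack} if $r\le3$, and one ball of radius $r$ covers $P$ otherwise. So $\OPT_k(P)\le2r$, and
\begin{equation}\label{eq:ratio}
\CL_k(P)/\OPT_k(P)\ge M^{1/d}/24 .
\end{equation}

\subsubsection{Results for Euclidean Space}

\lowerThm*
\begin{proof}
Let $q:=2^{\lceil\sqrt{\log d}\,\rceil}$, let $n$ be the largest integer with $q^{2n+7}\le d$, and let $m:=\lfloor d-d/\log d\rfloor$. For large $d$, the hypotheses of Theorem~\ref{thm:construct} hold. The construction fits in $\R^d$, because $q^{2n+6}+q^{25}\log m=o(d/\log d)$. We have $n\le\sqrt{\log d}$ and $n\log q\ge\frac12\log d-\frac92\log q$, so
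\[
\log Q^n=(m-1)(n\log q-4n)\ge\tfrac12\,d\log d-O\bigl(d\sqrt{\log d}\,\bigr).
\]
By \eqref{eq:ratio}, $\log\rho(d)\ge Q^n/(4d)-5$, and the theorem follows.
\end{proof}

Theorems~\ref{thm:pack}, \ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\subsubsection{Results for Other Norms}

We use Dvoretzky's theorem in the following form \cite{Mil71,FLM77}. For fixed $\lambda>0$ and any $d$-dimensional normed space $X$, there is a linear map $T:\R^{d_0}\to X$ with $\|x\|_2\le\|Tx\|_X\le(1+\lambda)\|x\|_2$ and $d_0=\Omega(\log d)$. For $X=\ell_p^d$, one may take $d_0=\Omega(d)$ if $1\le p\le2$, and $d_0=\Omega(d^{2/p})$ if $2<p<\infty$.

\normThm*
\begin{proof}
Take $q=2^{12}$ and $n=1$, so that $\lambda=2^{-96}$ is a constant. Let $T$ and $d_0$ be as above, and let $m=\lfloor d_0/2\rfloor$. For large $d_0$, Theorem~\ref{thm:construct} gives a set $P\subseteq\R^{d_0}$ with $\log M=2^{8m-10}\ge2^{3d_0}$. The image of its hierarchy under $T$ is $0$-forced in $X$. Applying $T$ does not shrink the parts of $\cH_0$, and it at most doubles the optimum. By Lemma~\ref{lem:forced} and the proof of \eqref{eq:ratio}, the ratio in $X$ is at least $M^{1/d_0}/48\ge2^{2^{d_0}}$.
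\end{proof}

\appendix

\section{Packing Points}\label{sec:app}

We include the standard proofs of \eqref{eq:pack}. Let $Y$ be an $r$-separated subset of $B(x,R)$, where $R\ge r$.

For a norm on $\R^d$, the balls of radius $r/2$ around the points of $Y$ are disjoint and lie in $B(x,R+r/2)$. Comparing volumes gives $|Y|\le(2R/r+1)^d\le(4R/r)^d$.

In a metric of doubling dimension at most $d$, every ball is covered by $2^d$ balls of half the radius. Iterating $\lceil\log(2R/r)\rceil$ times covers $B(x,R)$ by at most $(4R/r)^d$ balls of radius at most $r/2$. Each of them contains at most one point of $Y$.

\end{document}
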